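\documentclass[aps,prl,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Dynamical Equivalence of the Loop-Cluster and Swendsen-Wang Algorithms on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster simulations of the $q$-state Potts model can refresh the Fortuin-Kasteleyn (FK) bonds through spins, as in the Swendsen-Wang (SW) algorithm, or through $q$-flows, as in the Loop-Cluster (LC) algorithm. Numerical data at several critical points suggest that the two slow down in the same way. We prove that, on every finite graph and for all ferromagnetic couplings, their Dirichlet forms agree within a factor $1+K(q-1)$, where $K$ is an absolute constant. The factor is independent of the system size, and its linear growth in $q$ is optimal. Consequently the relaxation times, and the integrated autocorrelation times of all FK observables, have bounded ratios, and the dynamical critical exponents coincide in every dimension. The proof rests on a new variance inequality for independent percolation, in which all the edges between two clusters, or all the edges in series, are counted only once.
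\end{abstract}

\maketitle

{\it Introduction.}
Monte Carlo studies of the Potts model~\cite{Wu} owe much of their precision to the Fortuin-Kasteleyn (FK) representation~\cite{FK}. The Swendsen-Wang (SW) algorithm~\cite{SW} alternates between FK bonds and spins within the Edwards-Sokal joint model~\cite{ES}. Extending a construction for the Ising case~\cite{Evertz,GJ}, Zhang, Michel, El\c{c}i and Deng coupled the bonds to $q$-flows instead, and obtained the Loop-Cluster (LC) algorithm~\cite{ZMED}. They compared the integrated autocorrelation times of two observables under the two schemes at criticality, for $q=2$ on tori of dimensions $2$ to $5$ and on the complete graph, and for $q=3$ in two dimensions. The ratios extrapolated to values between $0.92$ and $2.15$, from which they inferred a common dynamical universality class.

The LC coupling has since been generalized and applied to equilibrium questions~\cite{HJK,HK}, and sharp bounds on the SW dynamics are available in several regimes~\cite{LNNP,BCSV,CJMYZ}. The equivalence of the two dynamics has, to our knowledge, not been proved. The closest earlier result is due to Ullrich, who compared SW with single-bond updates~\cite{U1,U2}. He deduced that the SW spectral gaps on a planar graph with $m$ edges and on its dual agree within a factor $O(qm\log m)$~\cite{U2}. Since LC on a planar graph is SW on the dual, this compares the two schemes, but the factor is too large to identify an exponent. Without planarity, the flows have no such description by dual spins.

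In this Letter, we prove the equivalence on all graphs, at all temperatures and for all FK observables, with a factor that depends on $q$ alone. We first show that an average over spins or flows responds identically to whole classes of edges. We then bound the variance of such a function under independent percolation by a sum with one term per class. The usual Efron-Stein inequality~\cite{EfS} has one term per edge, and so loses a factor of the class size, which is unbounded at criticality. An estimate on class sizes used along the way is proved in the Supplemental Material.

{\it Joint models and algorithms.}
Let $G=(V,E)$ be a finite graph, with multiple edges and self-loops allowed. We identify a bond configuration $b\in\{0,1\}^E$ with its set of occupied edges. It has $k(b)$ clusters and $c(b)=|b|-|V|+k(b)$ independent cycles. For an integer $q\ge2$ and parameters $0<p_e<1$, the FK measure is
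\begin{equation}
\mu(b)\propto q^{k(b)}\prod_{e\in E}p_e^{b_e}(1-p_e)^{1-b_e}.
\end{equation}
Each scheme uses a joint model of $b$ and an auxiliary variable $y$, with bond marginal $\mu$. Given $b$, the variable $y$ is uniform on a set $\Omega(b)$.

(SW) Here $y$ is a spin configuration, and $\Omega(b)$ consists of the $q^{k(b)}$ configurations that are constant on each cluster. Given the spins, the bonds are independent. An edge is occupied with probability $p_e$ if its end spins agree, and is empty otherwise~\cite{ES}.

(LC) Here $y$ is a flow, that is, an assignment of values in $\mathbb Z_q$ to the arbitrarily oriented edges that is conserved at each vertex. The set $\Omega(b)$ consists of the $q^{c(b)}$ flows vanishing outside $b$. Given the flow, the bonds are independent. An edge is occupied if its flow is nonzero, and with probability $t_e=p_e/[p_e+q(1-p_e)]$ otherwise~\cite{ZMED}.

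An update draws $y$ given $b$ and then a new $b$ given $y$. It acts on functions of the bonds by $PF=\Ex[\,\Ex[F|y]\,|\,b\,]$. This operator is self-adjoint on $L^2(\mu)$, with $0\le P\le1$. The eigenvalue $1$ is simple, since from any $b$ an SW update can empty all the edges and an LC update can fill them. The Dirichlet form is
\begin{equation}
\cE(F)=\langle F,(1-P)F\rangle=\Ex\Var(F|y).
\label{eq:form}
\end{equation}

{\bf Theorem.} {\it There is an absolute constant $K$ such that, for all $G$, $q$, $(p_e)$ and all real functions $F$ of the bonds,}
\begin{equation}
\Lambda^{-1}\cE_{\rm SW}(F)\le\cE_{\rm LC}(F)\le\Lambda\,\cE_{\rm SW}(F),
\qquad \Lambda=1+K(q-1).
\label{eq:main}
\end{equation}

Neither inequality can hold with a factor below $q$. Indeed, take $F=b_e$. If $G$ is a single edge, then $\cE_{\rm LC}=t_e(1-t_e)$ and $\cE_{\rm SW}=t_e(1-p_e)$, whose ratio tends to $q$ as $p_e\to1$. If $G$ is a single self-loop, then $\cE_{\rm SW}=p_e(1-p_e)$ and $\cE_{\rm LC}=t_e(1-p_e)$, whose ratio tends to $q$ as $p_e\to0$.

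{\it Parallel and series classes.}
A \emph{parallel class} of $b$ is the set of all edges between two distinct adjacent clusters. These edges are empty. A \emph{series class} is an equivalence class of occupied edges that are not bridges of $b$, two such edges being equivalent when every cycle of $b$ contains both or neither.

Write $\nabla_eF(b)=F(b\cup e)-F(b\setminus e)$. We say that $F$ is of \emph{parallel type} if, for every $b$, the difference $\nabla_eF(b)$ has a common value $\nabla_XF$ on each parallel class $X$ and vanishes on all other empty edges. \emph{Series type} is defined in the same way, with series classes and occupied edges. In either case we set
\begin{equation}
\Gamma F(b)=\sum_X(\nabla_XF)^2 ,
\end{equation}
where, here and below, $X$ runs over the classes of $b$ of the relevant type. The theorem follows from four facts. The first says that these two types are exactly what the algorithms produce.

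(i) {\it For any function $g(y)$, the average $\bar g=\Ex[g|b]$ is of parallel type for SW and of series type for LC, and}
\begin{equation}
\Gamma\bar g(b)\le(q-1)\Var(g|b).
\label{eq:bessel}
\end{equation}

To see this, note first that filling an empty edge inside a cluster does not change the allowed spins, and emptying a bridge does not change the allowed flows. Now flip an edge $e$ of a class $X$. Then $\Omega(b)$ shrinks to a subset $\Omega_X$ that depends only on $X$. For spins, the new condition is that the two clusters agree. For flows, it is that the flow vanishes on all of $X$, because the other edges of $X$ are bridges of $b\setminus e$. This proves the statement about types.

The flip lowers $k$, respectively $c$, by one, so $\Omega_X$ has probability $1/q$ given $b$. Flipping one edge in each of two different classes lowers it by two. For spins this holds because the two edges join different pairs of clusters, and for flows because some cycle contains just one of them. Hence, given $b$, the events $\Omega_X$ are pairwise independent. The functions $q\one_{\Omega_X}-1$ are therefore orthogonal, with mean zero and variance $q-1$. Since
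\[
\nabla_X\bar g=\pm\Ex[\,g\,(q\one_{\Omega_X}-1)\,|\,b\,],
\]
Eq.~(\ref{eq:bessel}) is Bessel's inequality.

{\it Variance inequality.}
The other three facts concern independent bonds, with arbitrary occupation probabilities $x_e\in[0,1]$. For a set $A\subseteq E$, let
\[
v_e=x_e(1-x_e),\qquad v(A)=\sum_{e\in A}v_e,\qquad w_A(X)=\sum_{e\in X\cap A}|b_e-x_e| .
\]

(ii) {\it There are absolute constants $r>2$ and $M$ such that, for either type of class and every deterministic $A\subseteq E$,}
\begin{equation}
\Ex\sum_Xw_A(X)\le v(A),\qquad \Ex\sum_Xw_A(X)^r\le M\,v(A).
\label{eq:moment}
\end{equation}

The first bound holds because $\Ex[x_e(1-b_e)]=\Ex[(1-x_e)b_e]=v_e$. The second is proved in the Supplemental Material. That proof combines the cluster-fluctuation method of Aizenman, Kesten and Newman~\cite{AKN,GGR,Cerf} with the idea of shrinkage under random restrictions, from the theory of Boolean formulas~\cite{Sub,HRY}. We write $r'=r/(r-1)$, so that $1<r'<2$.

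(iii) {\it Let $F$ be of either type, and suppose that $\Ex|\nabla_eF|>\lambda>0$ for all $e\in A$. Then}
\begin{equation}
v(A)\le M^{r'-1}(2/\lambda)^{r'}\,\Ex T_\lambda,\qquad
T_\lambda=\sum_X|\nabla_XF|^{r'}\one_{\{|\nabla_XF|>\lambda/2\}} .
\label{eq:weak}
\end{equation}

Indeed, $\nabla_eF$ does not depend on $b_e$, so
\[
\lambda v(A)\le\sum_{e\in A}v_e\,\Ex|\nabla_eF|=\Ex\sum_Xw_A(X)|\nabla_XF| .
\]
By the first bound in (\ref{eq:moment}), the classes with $|\nabla_XF|\le\lambda/2$ contribute at most $\lambda v(A)/2$. By the second bound and H\"older's inequality, the others contribute at most $[Mv(A)]^{1/r}(\Ex T_\lambda)^{1/r'}$. Solving for $v(A)$ gives (\ref{eq:weak}).

(iv) {\it For independent bonds on any graph, every $F$ of parallel or series type satisfies}
\begin{equation}
\Var F\le K\,\Ex\,\Gamma F,\qquad K=\frac{8M^{r'-1}}{2-r'} .
\label{eq:poincare}
\end{equation}

We reveal the bonds in an adaptive order, a device also used in Ref.~\cite{OSSS}, and integrate (\ref{eq:weak}) over $\lambda$ as in Marcinkiewicz interpolation. Our rule is to reveal the \emph{least} influential edge first. Let $\mathcal F_i$ be the information after $i$ steps. At step $i$ we choose the unrevealed edge $e_i$ that minimizes $\Ex[\,|\nabla_eF|\,|\,\mathcal F_{i-1}]$, breaking ties in a fixed order, and call this minimum $\gamma_i$. The martingale $\Ex[F|\mathcal F_i]$ has increments $(b_{e_i}-x_{e_i})\Ex[\nabla_{e_i}F|\mathcal F_{i-1}]$. Hence
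\begin{equation}
\Var F\le\Ex\sum_iv_{e_i}\gamma_i^2=\int_0^\infty2\lambda\;\Ex\sum_iv_{e_i}\one_{\{\gamma_i>\lambda\}}\,d\lambda .
\label{eq:layer}
\end{equation}

Fix $\lambda$, and stop just before the first step with $\gamma_i>\lambda$. If there is no such step, the last sum in (\ref{eq:layer}) is zero. Otherwise it is at most $v(A)$, where $A$ is the set of edges still unrevealed. By our rule, \emph{every} edge of $A$ then has conditional mean of $|\nabla_eF|$ above $\lambda$. The conditional law is again a product measure, with $x_e\in\{0,1\}$ on the revealed edges, so (iii) applies to it. Averaging over the stopped histories, and using $T_\lambda\ge0$, we get
\[
\Ex\sum_iv_{e_i}\one_{\{\gamma_i>\lambda\}}\le M^{r'-1}(2/\lambda)^{r'}\,\Ex T_\lambda .
\]
Substitution in (\ref{eq:layer}) yields
\[
\Var F\le2^{1+r'}M^{r'-1}\,\Ex\sum_X|\nabla_XF|^{r'}\int_0^{2|\nabla_XF|}\lambda^{1-r'}d\lambda .
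\]
The integral converges because $r'<2$, and the right side equals $K\,\Ex\,\Gamma F$.

{\it Comparison of the two schemes.}
We can now prove (\ref{eq:main}). Let $P$, $\cE$ and $y$ belong to either scheme, and let $\cE'$ and $y'$ belong to the other. Given $F$, put $g=\Ex[F|y]$, so that $PF=\bar g$. Conditionally on $y'$ the bonds are independent. We apply (iv) to $\bar g$ under this conditional law, average over $y'$, and use (i):
\begin{align}
\cE'(PF)=\Ex\Var(\bar g|y')&\le K\,\Ex\,\Gamma\bar g\le K(q-1)\,\Ex\Var(g|b)\nonumber\\
&=K(q-1)\langle F,(P-P^2)F\rangle .
\end{align}
The last equality follows from $\Ex g^2=\langle F,PF\rangle$ and $\Ex\bar g^2=\langle F,P^2F\rangle$. For the remainder $F-PF$, Eq.~(\ref{eq:form}) gives
\[
\cE'(F-PF)\le\|F-PF\|^2=\langle F,(1-P)^2F\rangle .
\]
Since $\sqrt{\cE'}$ is a seminorm, the triangle and Cauchy-Schwarz inequalities give
\[
\cE'(F)\le[1+K(q-1)]\,\big\langle F,[(1-P)^2+P-P^2]F\big\rangle=\Lambda\,\cE(F).
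\]
The two choices of $P$ prove the two inequalities of the theorem.

{\it Dynamical behavior.}
By the min-max principle, the ordered eigenvalues of $1-P_{\rm LC}$ and $1-P_{\rm SW}$ agree one by one within the factor $\Lambda$. In particular this holds for the spectral gaps and their inverses, the relaxation times. The same relaxation times govern the chains observed on flows and on spins, since exchanging the two half-steps preserves the nonzero spectrum.

Let $\mathcal O$ be a nonconstant FK observable, normalized to mean zero and variance one. Its integrated autocorrelation time $\tau_{\rm int}=\frac12+\sum_{n\ge1}\langle\mathcal O,P^n\mathcal O\rangle$ satisfies
\[
\tau_{\rm int}+\tfrac12=\langle\mathcal O,(1-P)^{-1}\mathcal O\rangle=\sup_F\,[\,2\langle\mathcal O,F\rangle-\cE(F)\,].
\]
By (\ref{eq:main}), this quantity changes by at most a factor $\Lambda$ between the schemes. As $\tau_{\rm int}\ge\frac12$, we obtain
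\begin{equation}
\frac1{2\Lambda-1}\le\frac{\tau_{\rm int,LC}}{\tau_{\rm int,SW}}\le2\Lambda-1 .
\label{eq:ratio}
\end{equation}
Thus, whenever one scheme has a dynamical exponent for its relaxation time or for $\tau_{\rm int}$ of an observable, the other has the same exponent. Any multiplicative logarithmic corrections also agree. The bound is uniform in the couplings, so it covers scaling with the correlation length as well as with the system size.

Known SW bounds now transfer to LC. For the critical Ising model on the complete graph with $n$ vertices, SW has mixing time $\Theta(n^{1/4})$~\cite{LNNP}, so the LC relaxation time is $O(n^{1/4})$. On cubes of $\mathbb Z^d$ with free boundaries, strong spatial mixing of the Potts measure implies a bounded SW relaxation time~\cite{BCSV}, and hence a bounded LC relaxation time.

There is also a consequence for SW alone. On a connected plane graph, the flows are the differences across edges of $\mathbb Z_q$-valued spins on the faces. Complementing the bonds therefore turns LC into SW on the dual graph, with parameters $p_e^*=1-t_e$. The SW gaps of a model and its dual thus agree within $\Lambda$, which removes the factor $m\log m$ from Ref.~\cite{U2}.

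Finally, for real $q$ one can fix an integer $2\le q'\le q$, activate each cluster with probability $q'/q$, and run a $q'$-state SW or LC update on the active vertices~\cite{CM,DGMOPS,ZMED}. Given the active set and all other bonds, the bonds inside it have the FK law with parameter $q'$. Each Dirichlet form is the average of the corresponding conditional forms. Hence (\ref{eq:main}) holds for these two extended schemes with $\Lambda=1+K(q'-1)$.

{\it Conclusion.}
The LC and SW algorithms have equivalent Dirichlet forms on every finite graph, and the best uniform factor is of order $q$. This proves the common dynamical universality observed in Ref.~\cite{ZMED}, and extends it to every dimension, to disordered ferromagnets and to first-order transitions. The constant $K$ supplied by our proof is very large, and its optimal value remains open. We have not shown that the ratio in (\ref{eq:ratio}) converges with the system size. The comparison of the single-cluster LC variant with the Wolff algorithm~\cite{Wolff} is also left for future work.

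\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\large\bf Supplemental Material for\\[0.2em]
``Dynamical Equivalence of the Loop-Cluster and Swendsen-Wang Algorithms on Every Graph''}
\end{center}

We prove the second bound in Eq.~(\ref{eq:moment}). The plan is to fix all the bonds except a random fraction $2^{-j}$. A class much larger than $2^j$ then leaves three or more edges in one block of the remaining graph. We show that such blocks hold only a fraction $O(2^{-(2+\delta)j})$ of the original edges, with $\delta>0$. The reason is that they keep producing two-edge blocks as $j$ grows, while the number of two-edge blocks is limited by the smoothness of the mean number of clusters.

\section{Random minors and cluster exploration}

The \emph{blocks} of a graph are the equivalence classes of edges under the relation of being equal or lying on a common cycle. A block is a bridge, a self-loop, a \emph{digon} (two edges forming a cycle), or \emph{large} (at least three edges). We use two standard facts. Deletions and contractions act on the cycles of each block separately. Also, two edges on a common cycle of a minor lie on a common cycle of the original graph.

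Let $G$ have $m\ge1$ edges, with independent labels $U_e$ uniform on $[0,1]$. For $j\ge0$, let $I_j$ be the interval of length $2^{-j}$ centered at $\frac12$. Form the minor $G_j$ by contracting the edges with labels below $I_j$ and deleting those with labels above it. Given these operations, the remaining labels are independent and uniform on $I_j$. Let $H_j$ be the disjoint union of the large blocks of $G_j$, let $|H_j|$ be its number of edges, and let $D_j$ be the number of digon blocks. We set
\begin{equation}
a_j=a_j(G)=4^j\,\Ex|H_j|,\qquad d_j=2\cdot4^j\,\Ex D_j .
\end{equation}

Write $\Pb_p$ and $\Ex_p$ for independent percolation with uniform parameter $p$, and define
\[
\phi(p)=\phi_G(p)=\sum_e\Pb_p(\text{the ends of $e$ are connected in }b\setminus e).
\]
Russo's formula gives
\begin{equation}
\phi(p)=m+\frac{d}{dp}\Ex_pk,\qquad
\phi'(p)=\sum_{e\ne e'}\Pb_p(e\parallel e')=\frac{1}{(1-p)^2}\,\Ex_p\sum_X|X|(|X|-1).
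\label{eq:russo}
\end{equation}
Here the pairs are ordered, $e\parallel e'$ means that both edges join the same two distinct clusters of $b\setminus\{e,e'\}$, and $X$ runs over parallel classes.

For a cluster $C$, let $E(C)$ be the set of edges of $G$ with at least one end in $C$, and put $\vol C=|E(C)|$. The cluster $C_u$ of a vertex $u$ is found by revealing the edges of $E(C_u)$ one at a time. With $h(A)=\sum_{e\in A}(b_e-p)$, the value of $h$ on the revealed set is a martingale under $\Pb_p$~\cite{AKN,GGR}.

\section{Smoothness at most scales}

Let $\ell_j$ be the affine function equal to $\phi$ at both ends of $I_j$, and let $\epsilon_j=2^j\max_{I_j}|\phi-\ell_j|$.

{\bf Lemma 1.} {\it There is a sequence $\eta_J\to0$, independent of $G$, such that $\sum_{j<J}\epsilon_j\le\eta_JJm$.}

{\it Proof.}
For $i\ge0$, let $k_i(p)$ be the mean number of clusters with $4^i\le\vol C<4^{i+1}$. Clusters of volume zero are isolated vertices of $G$, so $\phi=m+\sum_ik_i'$.

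Choose a vertex $u$, independently of the bonds, with probability $\deg u/2m$. Let $\chi_i$ be the indicator of $4^i\le\vol C_u<4^{i+1}$, divided by the sum of the degrees in $G$ of the vertices of $C_u$. Then $k_i=2m\,\Ex_p\chi_i$ and $0\le\chi_i\le4^{-i}$. The numbers $\pi_i=\Pb_{1/2}(\chi_i>0)$ satisfy $\sum_i\pi_i\le1$.

We need two estimates on $k_i$. Differentiating the probability of each outcome of the exploration gives
\[
k_i'(p)=\frac{2m}{p(1-p)}\,\Ex_p[\chi_i\,h(E(C_u))].
\]
When $\chi_i>0$, the exploration ends within $4^{i+1}$ steps. The martingale stopped after that many steps has second moment at most $4^{i+1}p(1-p)$. Therefore
\begin{equation}
|k_i'(p)|\le10\,m\,2^{-i}\qquad\text{for }\tfrac14\le p\le\tfrac34 .
\label{eq:real}
\end{equation}

For the second estimate we continue the polynomial $k_i$ to complex arguments, as in Ref.~\cite{Kesten}:
\[
k_i(\tfrac12+\zeta)=2m\,\Ex_{1/2}[\chi_iL],\qquad L=\prod_{e\in E(C_u)}[1+2\zeta(2b_e-1)].
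\]
Each newly revealed factor has conditional mean squared modulus $1+4|\zeta|^2$. Hence $\Ex_{1/2}[|L|^2\one_{\{\chi_i>0\}}]\le(1+4|\zeta|^2)^{4^{i+1}}$, and Cauchy-Schwarz gives
\begin{equation}
|k_i(\tfrac12+\zeta)|\le2m\,4^{-i}\sqrt{\pi_i}\,\exp(8\cdot4^i|\zeta|^2).
\label{eq:complex}
\end{equation}

Fix an integer $n\ge1$ and let $j\ge1$. If $i\le j+n$ and $p\in I_j$, then $|p-\frac12|\le2^{n-i}$. Cauchy's estimate on the circle of radius $2^{-i}$ around $p$ turns (\ref{eq:complex}) into $|k_i'''(p)|\le B_nm\,2^i\sqrt{\pi_i}$, where $B_n$ depends only on $n$. So $k_i'$ differs from its chord over $I_j$ by at most $4^{-j}B_nm\,2^i\sqrt{\pi_i}$. If $i>j+n$, the difference is at most $20m\,2^{-i}$ by (\ref{eq:real}). Thus
\[
\epsilon_j\le B_nm\sum_{i\le j+n}2^{i-j}\sqrt{\pi_i}+20m\,2^{-n}.
\]
We sum over $j$, using $\epsilon_0\le m$ and $\sum_{i<J+n}\sqrt{\pi_i}\le\sqrt{J+n}$:
\[
\frac1{Jm}\sum_{j<J}\epsilon_j\le\frac{1+2^{n+1}B_n\sqrt{J+n}}{J}+20\cdot2^{-n}.
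\]
The right side does not depend on $G$. Letting $J\to\infty$ and then $n\to\infty$ proves the lemma. $\square$

\section{Production of digons}

{\bf Lemma 2.} {\it There is an absolute constant $\theta>0$ such that every graph with $m$ edges satisfies}
\begin{equation}
\Ex D_1\ge\theta\,[\,\phi(\tfrac14)-\phi(\tfrac18)-m/16\,].
\label{eq:digon}
\end{equation}

{\it Proof.}
Let $\frac18\le p\le\frac14$, and realize percolation as $b=\{e:U_e\le p\}$. For a parallel class $X$, let $s(X)$ be the smaller of the volumes of its two clusters, so that $|X|\le s(X)$. For $s=1,2,4,\dots$, let $\psi_s(p)$ be the contribution to $\phi'(p)$ in (\ref{eq:russo}) of the classes with $s\le s(X)<2s$. We first show that large values of $s$ contribute little.

Consider the classes with $|X|\le s^{3/4}$. As $p$ increases from $0$ to $1$, at most $2m/s$ mergers join two clusters that both have volume at least $s$. Indeed, each such merger lowers the number of clusters of volume at least $s$ by one. That number is supplied only by the clusters that are minimal under inclusion among those of volume at least $s$ appearing in the process. These are vertex-disjoint, so there are at most $2m/s$ of them. A class $X$ causes a merger at rate $|X|/(1-p)$, whence
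\[
\int_0^1\frac{dp}{1-p}\,\Ex_p\sum_{X:\,s(X)\ge s}|X|\le\frac{2m}{s}.
\]
The classes under consideration therefore contribute at most $\frac43s^{3/4}\cdot2m/s\le3ms^{-1/4}$ to $\int_{1/8}^{1/4}\psi_s\,dp$.

For the classes with $|X|>s^{3/4}$, fix an oriented edge $(u,u')$. Suppose that $C_u\ne C_{u'}$, that $\vol C_u<2s$, and that the class $X$ between these clusters has more than $s^{3/4}$ edges. Then
\[
h(E(C_u)\setminus X)-h(E(C_u))=p|X|>s^{3/4}/8 .
\]
So either $-h(E(C_u))$ or $h(E(C_u)\setminus X)$ exceeds $s^{3/4}/16$. The first is the final value of an exploration martingale that ends within $2s$ steps. The same is true of the second, conditionally on the vertex set $C_{u'}$, because $E(C_u)\setminus X$ is the set revealed by exploring from $u$ in the graph with $C_{u'}$ removed. All increments lie in intervals of length one. By the Azuma-Hoeffding inequality, applied to the martingales stopped after $2s$ steps, our event has probability at most $2e^{-\sqrt s/256}$. Summing over the $2m$ oriented edges, and using $|X|-1<2s$, bounds the contribution to $\psi_s(p)$ by $16ms\,e^{-\sqrt s/256}$.

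Together the two cases give
\[
\int_{1/8}^{1/4}\psi_s\,dp\le m\,\big(3s^{-1/4}+2s\,e^{-\sqrt s/256}\big).
\]
We fix a power of two $s_0$ so large that the sum of the right side over $s=s_0,2s_0,4s_0,\dots$ is at most $m/16$.

It remains to treat $s<s_0$. Fix $p$ and $e\ne e'$. Condition on a configuration $b\setminus\{e,e'\}$ in which $e\parallel e'$ and one of the two clusters, $C$, has volume below $s_0$. With conditional probability at least $4^{-s_0}$, the labels of $e$ and $e'$ lie in $I_1=[\frac14,\frac34]$ and every other edge leaving $C$ has label above $\frac34$. Since $p\le\frac14$, both clusters are contracted in $G_1$. The vertex obtained from $C$ is then joined to the rest of $G_1$ only by $e$ and $e'$, which have the same other end. Hence $\{e,e'\}$ is a digon block. Summing over ordered pairs gives
\[
2\,\Ex D_1\ge4^{-s_0}\sum_{s<s_0}\psi_s(p).
\]
Integration over $p\in[\frac18,\frac14]$ proves (\ref{eq:digon}) with $\theta=4^{1-s_0}$. $\square$

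\section{Decay of the large blocks}

{\bf Lemma 3.} {\it There is an absolute integer $J\ge2$ such that $a_j(G)\le2^{J-j/J}m$ for all $G$ and $j\ge0$.}

{\it Proof.}
Let $p_j(t)=\frac12+2^{-j}(t-\frac12)$ for $0\le t\le1$. The edges of $G_j$ with labels at most $p_j(t)$ form percolation with parameter $t$ on $G_j$. Each edge belongs to $G_j$ with probability $2^{-j}$, independently of the other labels. Therefore
\[
\Ex\,\phi_{G_j}(t)=2^{-j}\phi_G(p_j(t)).
\]
The function $\phi$ is additive over blocks. A bridge contributes $0$, a self-loop $1$, and a digon $2t$. Moreover $\phi_{H_j}(0)=0$ and $\phi_{H_j}(1)=|H_j|$. Comparing the chords of the two sides, and then the deviations from them, we find
\begin{equation}
a_j+d_j=\text{slope of }\ell_j,\qquad
\big|4^j\,\Ex\,\phi_{H_j}(t)-a_jt\big|\le\epsilon_j .
\label{eq:chord}
\end{equation}
The slope of $\ell_0$ is at most $m$. Since $I_{j+1}\subset I_j$ has length $2^{-j-1}$, the slopes of $\ell_j$ and $\ell_{j+1}$ differ by at most $4\epsilon_j$. For every $J$, it follows that
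\begin{equation}
d_J\le m+4\sum_{j<J}\epsilon_j .
\label{eq:upper}
\end{equation}

On the other hand, each digon of $G_j$ survives in $G_{j+1}$ with probability $\frac14$, and all other digons of $G_{j+1}$ come from $H_j$. We apply Lemma~2 to $H_j$, conditionally on $G_j$, and then use (\ref{eq:chord}):
\begin{equation}
d_{j+1}-d_j\ge8\theta\,4^j\,\Ex\big[\phi_{H_j}(\tfrac14)-\phi_{H_j}(\tfrac18)-|H_j|/16\big]
\ge\frac\theta2\,a_j-16\theta\epsilon_j .
\label{eq:lower}
\end{equation}
Summing (\ref{eq:lower}) and inserting (\ref{eq:upper}) and Lemma~1 gives
\[
\frac1J\sum_{j<J}a_j\le\frac2\theta\Big[\frac1J+(4+16\theta)\eta_J\Big]m .
\]
We fix $J\ge2$ so that the right side is at most $m/2$. Every graph then has some $j<J$ with $a_j(G)\le m/2$.

This gain can be iterated. Let $\alpha_n$ be the supremum of $a_n(G)/m$ over all graphs. Since $G_n$ has $2^{-n}m$ edges on average, $\alpha_n\le2^n$. For $n\ge j$, the large blocks of $G_n$ all come from $H_j$, and rescaling $I_j$ to $[0,1]$ maps $I_n$ to $I_{n-j}$. Thus
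\[
a_n(G)=4^j\,\Ex\,a_{n-j}(H_j)\le\alpha_{n-j}\,a_j(G).
\]
For $n\ge J$ we conclude that $\alpha_n\le\frac12\max_{0\le j<J}\alpha_{n-j}$. As $\alpha_n$ is finite, the term $j=0$ can be dropped from the maximum. The bound $\alpha_n\le2^{J-n/J}$ holds for $n<J$, and now follows for all $n$ by induction. $\square$

\section{Moments of the class sizes}

We return to the probabilities $x_e$ and the set $A$ of fact (ii), and realize the bonds as $b_e=\one_{\{U_e\le x_e\}}$. Put $\delta=1/J$. Let $\kappa_e=\min(x_e,1-x_e)$ for $e\in A$, and $\kappa_e=0$ otherwise. On $A$ we have $v_e\le\kappa_e\le2v_e$.

Call an edge \emph{$j$-free} if $|U_e-x_e|<2^{-j}\kappa_e$. Form $G'_j$ by keeping the $j$-free edges, contracting the other occupied edges, and deleting the other empty ones. Given $G'_0$, the rescaled labels $\frac12+(U_e-x_e)/(2\kappa_e)$ of its edges are independent and uniform on $[0,1]$. So $G'_j$ is obtained from $G'_0$ exactly as $G_j$ was from $G$. The mean number of edges of $G'_0$ is $2\sum_e\kappa_e\le4v(A)$. By Lemma~3, the number $N_j$ of edges in large blocks of $G'_j$ satisfies
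\begin{equation}
\Ex N_j\le2^{J+2}\,2^{-(2+\delta)j}\,v(A).
\label{eq:Nj}
\end{equation}

Take two $j$-free edges in the same class $X$ of $b$, and contract or delete all the other edges according to $b$. The two edges then form a cycle. For a parallel class this is immediate. For a series class, neither edge becomes a bridge, since both lie on a cycle of $b$. Neither becomes a self-loop, since no cycle of $b$ contains only one of them. The resulting graph is a minor of $G'_j$, so all the $j$-free edges of $X$ lie in one block of $G'_j$. If $Y_X$ is their number, then
\[
N_j\ge\sum_X(Y_X-2)_+ ,
\]
where $(\cdot)_+$ denotes the positive part.

Given $b$, an edge $e\in A$ is $j$-free with probability $2^{-j}\kappa_e/x_e$ if it is occupied, and $2^{-j}\kappa_e/(1-x_e)$ if it is empty. Both are at least $2^{-j}|b_e-x_e|$. Hence $\Ex[Y_X|b]\ge2^{-j}w_A(X)$. Jensen's inequality and (\ref{eq:Nj}) give
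\[
\Ex\sum_X\big(w_A(X)-2^{j+1}\big)_+\le2^{J+2}\,2^{-(1+\delta)j}\,v(A).
\]
For real $N\ge2$, we choose $j$ with $2^{j+1}\le N<2^{j+2}$ and obtain
\begin{equation}
\Ex\sum_X\big(w_A(X)-N\big)_+\le2^{J+6}N^{-1-\delta}\,v(A).
\end{equation}
For $0\le N<2$, the left side is at most $v(A)$ by the first bound in (\ref{eq:moment}).

Finally, take $r=2+\delta/2$ and use the identity $w^r=r(r-1)\int_0^\infty(w-N)_+N^{r-2}\,dN$. We get $\Ex\sum_Xw_A(X)^r\le Mv(A)$ with the absolute constant
\[
M=r(r-1)\left[\int_0^2N^{\delta/2}\,dN+2^{J+6}\int_2^\infty N^{-1-\delta/2}\,dN\right]<\infty .
\]
This proves fact (ii) for both types of class, and completes the proof of the theorem.

\end{document}
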